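# The time of ferromagnetic domain formation in an infinite repulsive Fermi gas

Claude

*Autonomous unpublished manuscript*

**Ho estimated that a ferromagnetic Fermi gas would develop large domains within a time $\hbar/E_F$. Jo *et al.* objected that this time depends on the domain size and grows near the critical point. We derive both effects from the many-body Schrödinger equation in the thermodynamic limit, for a repulsion of large range with an ultraviolet cutoff. We determine the formation time up to an additive constant, show that the emerging domains form a Gaussian random wave, and bound the probability of a large domain at all times.**

Jo *et al.* [1] reported signatures of itinerant ferromagnetism in lithium-6, but resolved no spin domains. Ho [2] concluded that the gas is not magnetic. The response [3] argued that the formation time depends on the domain size $l$ and on the distance from the critical point. It added that the absence of large domains cannot be interpreted without knowing their probability. These arguments rested on dimensional analysis and linear response.

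The linear theory is due to Babadi *et al.* [4], who obtained the growth rates and critical exponents in the random phase approximation. Later work found that pairing dominates near a broad Feshbach resonance [5, 6], and simulated domain growth with effective equations [7]. Rigorous work has derived the bosonized dynamics in a fixed box [8], the Hartree dynamics of extended gases for bounded times [9], and instabilities of classical particles in a fixed box at logarithmic times [10]. Logarithmic onset times and random-wave patterns are also familiar from classical spinodal decomposition [11–13]. To our knowledge, no earlier work follows the exact dynamics of an infinite unstable Fermi sea until the magnetization is macroscopic. We do so here.

Let $R$ be the range of the repulsion. We measure lengths in units of $R$, momenta in units of $\hbar k_F$, and times in units of $R/v_F$. The small parameter is $h=1/(k_FR)$. Then $p=-ih\nabla$, $ih\partial_t\Psi=H\Psi$, and each spin component has density $n=1/(6\pi^2h^3)$. In a periodic box of side $L$,

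$$H=\sum_\sigma\int\psi_\sigma^\dagger\frac{p^2}{2}\psi_\sigma\,dx+\frac1n\iint V(x-y)\,\tilde n_\uparrow(x)\tilde n_\downarrow(y)\,dx\,dy. \tag{1}$$

Here $V=v*v$, where $v\ge0$ is radial and $\hat v(q)=\int e^{-iq\cdot x}v\,dx$ is smooth with compact support. Functions on $\mathbb R^3$ are periodized in the box. The density $\tilde n_\sigma$ is built from $\chi(p)\psi_\sigma$, where the real, smooth cutoff $\chi$ has compact support and equals 1 for $|p|\le2$. A similar regularization is used in [14]. The initial state $\Psi_0$ is the unpolarized Fermi sea, with $|p|\le1$ filled.

Put $u(q)=3\hat V(q)$, and define $R$ by $u(q)=U(1-q^2+O(q^4))$. Then $U=2k_Fa_s/\pi$, where $a_s$ is the Born scattering length. We take $U>1$, beyond the Stoner threshold. Where $u(q)>1$, let $\gamma(q)$ be the positive root $z$ of

$$\tilde K(z,q):=u(q)\Big[1-\frac z{|q|}\arctan\frac{|q|}z\Big]=1, \tag{2}$$

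and set $\gamma(q)=0$ elsewhere. This is the long-wavelength form of the dispersion relation in [4].

We assume that $\gamma(q)$ attains its maximum $\gamma$ on a single sphere $|q|=q_*$, with radial second derivative $\gamma''<0$. For a fixed shape of $V$, this is automatic near threshold. Indeed, $v\ge0$ confines the unstable modes to $|q|=O(\sqrt{U-1})$. With $|q|=x\sqrt{U-1}$, the ratio $\gamma(q)/(U-1)^{3/2}$ converges on the unstable interval, with two derivatives, to $2x(1-x^2)/\pi$. Hence

$$q_*\simeq\sqrt{(U-1)/3},\qquad \gamma\simeq\frac4{3\sqrt3\,\pi}(U-1)^{3/2}. \tag{3}$$

For real $g$ with $\hat g$ smooth and compactly supported, define the polarization

$$m(g)=\frac1{2n}\int g\,(n_\uparrow-n_\downarrow)\,dx,$$

using the densities without cutoff. Let

$$\eta(t)=h^2e^{\gamma t}(1+t)^{-1/4},$$

and let $t_*$ be the unique positive solution of $\eta(t_*)=1$ for small $h$. Expectations in $\Psi_t$ are written $\langle\cdot\rangle_t$.

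**Theorem.** *There is a constant $C$, depending only on $V$, $\chi$ and $g$, such that the following hold for small $h$. In each bound, $\limsup_{L\to\infty}$ is taken first.*

*(i) For all $t\ge0$, $\ \langle m(g)^2\rangle_t\le C\eta(t)^2$.*

*(ii) If $h\to0$ and $t\to\infty$ with $t\le t_*$, then*

$$\Big|\big\langle e^{im(g)/\eta(t)}\big\rangle_t-\exp\big(-\tfrac12C_*\overline{|\hat g|^2}\big)\Big|\le C\eta(t)+o(1).$$

*The bar is the average over $|q|=q_*$, and*

$$C_*=\frac98\,q_*\ln\Big(1+\frac{q_*^2}{\gamma^2}\Big)\sqrt{\frac\pi{|\gamma''|}}\;\big|\partial_z\tilde K(\gamma,q_*)\big|^{-2}.$$

*(iii) For $g_l(x)=l^{-3}g(x/l)$, all $l\ge1$ and all $t\ge0$,*

$$\langle m(g_l)^2\rangle_t^{1/2}\le\frac Cl\big[\min(\eta(t),1)+(t-t_*)_+\big].$$

The theorem fixes the formation time. Take $\hat g$ nonzero on the sphere $|q|=q_*$. By (ii) and $1-\cos x\le x^2/2$, the root mean square polarization is at least a constant times $\eta$ when $\eta$ is a small fixed number. By (i) it is never much larger than $\eta$. It therefore first reaches a small threshold, independent of $h$, at time $t_*+O(1)$. In laboratory units,

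$$t_{\rm form}=\frac\hbar{E_F}\,\frac{k_FR}{\gamma}\Big[\ln(k_FR)+\tfrac18\ln\ln(k_FR)+O(1)\Big]. \tag{4}$$

The $O(1)$ term is bounded as $k_FR\to\infty$ at fixed $U$ and fixed threshold. By Eq. 3, the prefactor diverges as $(U-1)^{-3/2}$ at the critical point.

The theorem also describes the domains. Apply (ii) to linear combinations of translates of a radial $g$. The rescaled pattern is then Gaussian to accuracy $O(\eta)$, with correlation function $\sin(q_*r)/(q_*r)$. For a given region of size $l$, part (iii) and Chebyshev's inequality give

$$\text{Prob}\big(|m(g_l)|\ge\delta\big)\le C^2\,[1+(t-t_*)_+]^2/(\delta l)^2 .$$

Large domains thus require a further time at least proportional to their size.

We now prove the theorem. The difficulty is that an infinite gas always contains rare regions where the fluctuations are already large, so no global norm stays small. We control these regions with a local operator that saturates. Throughout, $h$ is small, $L\ge1$, and constants are independent of $h$, $L$ and all times.

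We begin with the observables. A symbol $a(q,p)$ is a smooth, compactly supported function on $\mathbb R^6$. Only finitely many supports occur, and constants may depend on them. We write $|a|_j$ for the $C^j$ norm, and $|a|$ when the order is some sufficiently large fixed number. Define

$$\mathrm{Op}(a)=L^{-3}\!\!\sum_{q\in(2\pi/L)\mathbb Z^3}\!\!e^{iq\cdot x}a(q,p),\qquad W_\sigma(a)=\frac1n\,d\Gamma_\sigma(\mathrm{Op}(a)),$$

$$X_\sigma(a)=W_\sigma(a)-w(a),\qquad w(a)=\frac3{4\pi}\int_{|p|\le1}a(0,p)\,dp,$$

where $d\Gamma_\sigma$ is second quantization in spin $\sigma$. For a pair $a=(a^\uparrow,a^\downarrow)$, put $X(a)=\sum_\sigma X_\sigma(a^\sigma)$. Translation by $y\in\mathbb R^3$ is $a_y=e^{-iq\cdot y}a$.

Let $r=\hat v(q)\chi(p+hq)\chi(p)$. The interaction in Eq. 1 is then $n\int_{\rm box}W_\uparrow(r_y)W_\downarrow(r_y)\,dy$. We write $\rho_\sigma(y)=X_\sigma(r_y)$, which is self-adjoint and periodic in $y$.

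The Pauli principle makes these operators bounded:

$$\|W_\sigma(a_y)\|+\|X_\sigma(a_y)\|\le C|a|_8. \tag{5}$$

To see this, Fourier transform in $p$ to write $\mathrm{Op}(a)=\int d\xi\,\chi_2(p)g_\xi(x)\chi_1(p)e^{i\xi\cdot p}$. Here $\chi_1,\chi_2$ are fixed cutoffs and $\int\|g_\xi\|_{L^1}d\xi\le C|a|_8$. Each integrand is a product of two Hilbert–Schmidt operators and has trace norm at most $Ch^{-3}\|g_\xi\|_{L^1}$. Eq. 5 follows from $\|d\Gamma(A)\|\le\|A\|_{\rm tr}$.

Commutators are given by Poisson summation as $(i/h)[\mathrm{Op}(b),\mathrm{Op}(a)]=\sum_{y\in L\mathbb Z^3}\mathrm{Op}\{b_y,a\}$, where

$$\{b,a\}(q,p)=\frac ih\int\frac{dk}{(2\pi)^3}\big[b(q-k,p+hk)\,a(k,p)-a(k,p+h(q-k))\,b(q-k,p)\big].$$

The square bracket vanishes at $h=0$. Taylor's formula and integration by parts in $k$ give, for all $j$ and $M$,

$$\{b_z,a\}=\{b,a_{-z}\}_z,\qquad |\{b,a_{-z}\}|_j\le C(1+|z|)^{-M}|b|_{j+M+1}|a|_{j+M+1}. \tag{6}$$

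Each commutator of two $X$'s carries a factor $h/n=6\pi^2h^4$. Uniformly in translations,

$$\|[X(b),X(a)]\|\le Ch^4|a||b|,\qquad \|[\rho_\sigma(y),[\rho_\sigma(y),X(a)]]\|\le Ch^8|a|. \tag{7}$$

These operators obey a closed equation of motion, a quantum Klimontovich equation in the spirit of [15]. Let a dot denote $\partial_t+(i/h)[H,\cdot\,]$. Substitute $W_\sigma(r_z)=\hat v(0)+\rho_\sigma(z)$ in the commutator with the interaction, and combine the integral over the box with the sum over $L\mathbb Z^3$. For time-independent $a$, this gives

$$\dot X(a)=X(i\Omega a)+\sum_\sigma\int_{\mathbb R^3}dz\,\rho_{-\sigma}(z)\,W_\sigma(\{r_z,a^\sigma\}), \tag{8}$$

where $\Omega=[e(p+hq)-e(p)]/h$ and $e(p)=p^2/2+\hat V(0)\chi(p)^2$. The two factors in the integral commute, since they act on opposite spins.

Splitting $W_\sigma=X_\sigma+w$ yields the exact identity

$$\dot X(a)=X(\mathcal Aa)+N(a),\qquad N(a)=\sum_\sigma\int dz\,\rho_{-\sigma}(z)\,X_\sigma(\{r_z,a^\sigma\}), \tag{9}$$

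with

$$(\mathcal Aa)^\sigma=i\Omega a^\sigma+i\hat v\,\Lambda[a^{-\sigma}]\,r,\qquad \Lambda[a](q)=\frac3{4\pi h}\int_{|p|\le1}[a(q,p)-a(q,p-hq)]\,dp.$$

The linear operator $\mathcal A$ commutes with translations. It also commutes with $a\mapsto\overline{a(-q,p+hq)}$, so it preserves self-adjointness of $X(a)$.

Next we solve the linear problem. It decouples into a spin channel and a density channel, $a^\downarrow=\mp a^\uparrow$, where the upper sign refers to spin. The up component of $e^{t\mathcal A}a$ is

$$a(t)=e^{i\Omega t}a^\uparrow+r\int_0^te^{i\Omega(t-s)}\beta(s)\,ds,\qquad \beta=\beta_0\pm K*\beta .$$

Here $*$ is convolution in time, $\beta_0=\mp i\hat v\Lambda[e^{i\Omega t}a^\uparrow]$, and

$$K(t)=-i\hat v\Lambda[e^{i\Omega t}r]=\hat V(q)\,\frac2h\sin\frac{hq^2t}2\;\frac3{4\pi}\int_{|p|\le1}e^{itq\cdot p}dp.$$

Thus $\beta=\beta_0+G*\beta_0$, where $G$ has Laplace transform $\pm\tilde K_h/(1\mp\tilde K_h)$ and $\tilde K_h$ is the transform of $K$.

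At $h=0$, an integration by parts in $p$ gives

$$\tilde K_0=u(q)\int_0^1\frac{x^2q^2}{z^2+x^2q^2}\,dx,$$

which is the function in Eq. 2. Unless it vanishes identically, it is real in $\mathrm{Re}\,z>0$ only on the real axis, where it decreases from $u(q)$ to 0. So $1+\tilde K_0$ has no zero in this half plane. The function $1-\tilde K_0$ has one simple zero $\gamma(q)$ if $u(q)>1$, and none otherwise.

The kernel $K$ is smooth in $(t,q,h)$, has polynomially bounded derivatives, and vanishes at $t=0$. Hence $\tilde K_h$ and its derivatives in $q$ and $h$ are $O(|z|^{-2})$ for $\mathrm{Re}\,z\ge\gamma/2$. By compactness, $1\mp\tilde K_h$ stays away from zero for $\mathrm{Re}\,z\ge1.1\gamma$ and small $h$. Inverting the transform on that line shows that, for a fixed symbol depending smoothly on $h$,

$$\text{every derivative of }e^{t\mathcal A}a\text{ in }(q,p,h)\text{ is }O(e^{1.1\gamma t}). \tag{10}$$

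We need more precision when $a^\uparrow=\hat g(q)$ near the Fermi sea, which includes the case $r$. For $h=0$ and $|p|\le1$,

$$a(t)=\hat g\Big[e^{itq\cdot p}+\int_0^te^{i(t-s)q\cdot p}G(s)\,ds\Big].$$

In the spin channel with $\gamma(q)\ge3\gamma/4$, move the contour to $\mathrm{Re}\,z=\gamma/2$. This gives

$$a(t)=\frac{\hat g(q)\,e^{\gamma(q)t}}{|\partial_z\tilde K(\gamma(q),q)|\,(\gamma(q)-iq\cdot p)}+O(e^{7\gamma t/8}). \tag{11}$$

In all other cases, the contour $\mathrm{Re}\,z=7\gamma/8$ gives $a(t)=O(e^{7\gamma t/8})$.

The seed of the instability is the zero-point noise of the Fermi sea. As $L\to\infty$, the mean of $X(a)$ in $\Psi_0$ tends to zero, and counting particle–hole pairs gives

$$\|X(a)\Psi_0\|^2\to\frac{9\pi h^3}2\sum_\sigma\int\frac{dq}{(2\pi)^3}\int_{|p|\le1<|p+hq|}|a^\sigma|^2dp. \tag{12}$$

The inner integral equals $h\int_{S^2}(q\cdot\omega)_+|a^\sigma(q,\omega)|^2d\omega+O(h^2|a|_1^2)$.

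Now replace $a$ by $e^{t\mathcal A}a$. By Eq. 10, dropping this remainder and setting $h=0$ in the symbol cost $O(h^5e^{2.2\gamma t})$. This is $o(\eta^2)$ for $t\le t_*$, because

$$e^{\gamma t_*}=h^{-2}(1+t_*)^{1/4},\qquad t_*=O(\ln(1/h)). \tag{13}$$

Insert Eq. 11 and use

$$\int_{S^2}\frac{(q\cdot\omega)_+\,d\omega}{\gamma(q)^2+(q\cdot\omega)^2}=\frac\pi{|q|}\ln\Big(1+\frac{q^2}{\gamma(q)^2}\Big).$$

Laplace's method in $|q|$ then gives, for these symbols and $t\le t_*$,

$$\lim_{L\to\infty}\|X(e^{t\mathcal A}a)\Psi_0\|^2\le C\eta(t)^2. \tag{14}$$

If $a^\uparrow=-a^\downarrow=\hat g/2$ near the sea and $t\to\infty$, the left side equals $\eta^2\big(C_*\overline{|\hat g|^2}+o(1)\big)$.

We come to the main step, which is to show that the nonlinear term does not speed up this growth. Fix a final time $T\le t_*$ and put $\tau=T-t$. With parameters $\mu\ge4$ and $b\ge1$ to be chosen, define the weight

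$$B(t,y)=e^{1.5\gamma\tau}\Big(1+\frac{|y|}{b\,e^{0.1\gamma\tau}}\Big)^{-\mu}.$$

It satisfies

$$\int B\,dy\le Ce^{1.8\gamma\tau},\qquad B(t,y)\le(1+|z|/b)^\mu B(t,y+z),\qquad \partial_tB\le-1.5\gamma B. \tag{15}$$

Call $y$ *outer* if $|y|\ge b\,e^{0.1\gamma\tau}$, and *inner* otherwise. An outer point stays outer at later times, and there $\partial_tB\le-0.05\mu\gamma B$. At an inner point, $B\ge2^{-\mu}e^{1.5\gamma\tau}$.

We also need a family of test symbols. Choose a ball that contains the supports of $r$, of the symbols used for $m(g)$ below, and of their brackets with $r$. Take the Fourier modes of a larger cube in $\mathbb R^6$, labelled by $\alpha\in\mathbb Z^6$ and a spin index. Multiply them by a cutoff equal to 1 on the ball and by $(1+|\alpha|)^{-j_0}$, and call the results $e_\alpha$. We take $j_0$ so large that $\sum_\alpha|e_\alpha|_{\mu+20}^2<\infty$.

Let $r^\sigma$ be the pair with $r$ in component $\sigma$ and zero in the other. Writing $|Y|^2=Y^\dagger Y$, define three positive operators:

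$$D=\sum_\sigma\int dy\,B(t,y)\,\rho_\sigma(y)^2,$$

$$P=\sum_\alpha\int_0^\infty ds\,e^{-\gamma s}\int dy\,B(t,y)\,\big|X(e^{i\Omega s}e_{\alpha,y})\big|^2,$$

$$Q=\sum_\sigma\int_t^Tds\,\big(2-e^{-0.1\gamma(s-t)}\big)\int dy\,B(s,y)\,X\big(e^{(s-t)\mathcal A}r^\sigma_y\big)^2.$$

The operator $Q$ measures the density fluctuations that linear theory predicts up to time $T$. The operator $P$ controls all present fluctuations: for $a$ supported in the ball,

$$B(t,y)\,|X(a_y)|^2\le C|a|^2P,\qquad D\le CP. \tag{16}$$

To prove this, take $|x|\le1$ and $0\le s\le1$, and expand $e^{-i\Omega s}a_{-x}$ in the $e_\alpha$. The Parseval and Cauchy–Schwarz inequalities give

$$|X(a_y)|^2\le C|a|_{j_0}^2\sum_\alpha|X(e^{i\Omega s}e_{\alpha,y+x})|^2.$$

Average over $x$ and $s$ and use Eq. 15. For the second inequality in Eq. 16, also integrate over $y$.

We first differentiate $P$. By Eq. 8, $Y=X(e^{i\Omega s}e_{\alpha,y})$ satisfies $\dot Y=\partial_sY+Y'$. By Eqs. 5 and 6, for any vector $\Phi$,

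$$\|Y'\Phi\|\le C(1+s)^{\mu+13}|e_\alpha|_{\mu+13}\sum_\sigma\int dz\,(1+|z|)^{-\mu-4}\|\rho_\sigma(y+z)\Phi\|.$$

The derivative of $B$ contributes at most $-1.5\gamma P$ to $\dot P$. After an integration by parts, $\partial_sY$ contributes at most $\gamma P$. The remaining terms obey

$$Y^\dagger Y'+Y'^\dagger Y\le0.5\gamma|Y|^2+(2/\gamma)|Y'|^2.$$

Minkowski's inequality and Eq. 15 now give

$$\dot P\le C_1D. \tag{17}$$

We next differentiate $Q$. By Eq. 9, the derivative of $X=X(e^{(s-t)\mathcal A}r_y^\sigma)$ is just $N=N(e^{(s-t)\mathcal A}r_y^\sigma)$. The lower limit of the $s$ integral contributes $-D$. With $x=s-t$, the derivative of the factor $2-e^{-0.1\gamma x}$ contributes $-0.1\gamma e^{-0.1\gamma x}X^2$ to the integrand. This absorbs the $X^2$ part of the Cauchy–Schwarz bound on $XN+NX$. Hence

$$\dot Q\le-D+\frac{40}\gamma\sum_\sigma\int_0^\tau dx\,e^{0.1\gamma x}\int dy\,B(t+x,y)\,N^2. \tag{18}$$

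Consider the points that are outer at time $t$. By Eqs. 5, 6 and 10, there is a rapidly decreasing function $\varphi$, independent of $\mu$ and $b$, such that

$$\|N\Phi\|\le e^{1.1\gamma x}\sum_{\sigma'}\int dz\,\varphi(z)\,\|\rho_{\sigma'}(y+z)\Phi\|.$$

Their contribution to Eq. 18 is therefore at most

$$C_0\Big[\int\varphi(z)(1+|z|/b)^{\mu/2}dz\Big]^2\int_0^\infty e^{(2.3-0.05\mu)\gamma x}dx\;D,$$

with $C_0$ independent of $\mu$ and $b$. The bracket tends to $\int\varphi$ as $b\to\infty$. Choosing first $\mu$ and then $b$ large makes this contribution at most $D/2$. Both are now fixed, and we set

$$\mathcal L=Q+\frac P{2C_1},\qquad J=\sum_\sigma\int dy\,B(t,y)\,\rho_\sigma(y)\,\mathcal L\,\rho_\sigma(y).$$

At the inner points,

$$B(t+x,y)\le e^{1.5\gamma(\tau-x)}\le4^\mu e^{-1.5\gamma(\tau+x)}B(t,y)^2.$$

In each term of $N\Phi$, commute $\rho_{-\sigma}(y+z)$ to the right, and apply the first inequality of Eq. 16 to the vector $\rho_{-\sigma}(y+z)\Phi$. Minkowski's inequality with Eqs. 6, 10 and 15 gives

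$$\int dy\,B(t,y)^2N^2\le Ce^{2.2\gamma x}J.$$

The inner points thus contribute at most $Ce^{-1.5\gamma\tau}\int_0^\tau e^{0.8\gamma x}dx\,J$. Adding Eq. 17 divided by $2C_1$, the terms in $D$ cancel and we obtain

$$\dot{\mathcal L}\le Ce^{-0.7\gamma\tau}J. \tag{19}$$

For commuting variables, $J$ would be bounded by $C\mathcal L^2$. The quantum correction follows from

$$\rho M\rho=\tfrac12(\rho^2M+M\rho^2)+\tfrac12[\rho,[M,\rho]].$$

By Eqs. 5, 7, 10 and 15, the double commutator has norm at most $Ch^8e^{2.2\gamma\tau}$ for both $M=\mathcal L$ and $M=D$. Integrate the identity against $B$ and use $D\le C\mathcal L$. The two choices of $M$ give

$$J\le\tfrac12(D\mathcal L+\mathcal LD)+Ch^8e^{4\gamma\tau},\qquad D^2\le CJ+Ch^8e^{4\gamma\tau}.$$

Since $D\mathcal L+\mathcal LD\le\nu D^2+\mathcal L^2/\nu$ for every $\nu>0$, a small $\nu$ gives $J\le C\mathcal L^2+Ch^8e^{4\gamma\tau}$.

Now introduce the saturating operator $F=\mathcal L(1+\mathcal L)^{-1}$, which satisfies $0\le F^2\le F$. Eq. 19 gives

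$$\dot F=(1+\mathcal L)^{-1}\dot{\mathcal L}\,(1+\mathcal L)^{-1}\le Ce^{-0.7\gamma\tau}F+Ch^8e^{3.3\gamma\tau}.$$

The coefficient of $F$ has a time integral bounded uniformly in $T$. Gronwall's inequality yields

$$\langle F(T)\rangle_T\le C\langle\mathcal L(0)\rangle_0+Ch^8e^{3.3\gamma T}.$$

The last term is $o(\eta(T)^2)$ by Eq. 13. For the first term, translation invariance, dominated convergence and Eqs. 12, 14 and 15 give

$$\limsup_{L\to\infty}\langle\mathcal L(0)\rangle_0\le C\int_0^Te^{1.8\gamma(T-s)}\eta(s)^2ds+Ch^4e^{1.8\gamma T}\le C\eta(T)^2 .$$

At $t=T$ we have $Q=0$ and $\|\mathcal L\|\le C$, so $\mathcal L\le CF$. Apply Eq. 16 at $y=0$ and use translation invariance. As $L\to\infty$, uniformly in $y$ and in $a$ supported in the ball,

$$\|X(a_y)\Psi_T\|\le C|a|\min(\eta(T),1). \tag{20}$$

For $T>t_*$ this is simply Eq. 5.

Part (i) follows at once. Momenta outside the support of $\chi$ are never occupied. Let $\zeta(p)$ be a real cutoff equal to 1 within distance 1 of that support, and take

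$$a^\uparrow=-a^\downarrow=\tfrac12\hat g(q)\,\zeta(p+hq)\,\zeta(p).$$

Then $m(g)\Psi_t=X(a)\Psi_t$, and Eq. 20 applies.

For part (ii), use the same $a$ and put $Z_t=X(e^{(T-t)\mathcal A}a)/\eta(T)$. This operator is self-adjoint, and Eq. 9 gives

$$\frac d{dt}\langle e^{iZ_t}\rangle_t=\frac i{\eta(T)}\int_0^1d\nu\,\big\langle e^{i\nu Z_t}N(e^{\tau\mathcal A}a)\,e^{i(1-\nu)Z_t}\big\rangle_t .$$

Let the factor $\rho$ in $N$ act to the left and the factor $X$ to the right. Use $\|[Y,e^{i\nu Z}]\|\le\|[Y,Z]\|$ together with Eqs. 6, 7, 10 and 20. As $L\to\infty$,

$$\big|\langle e^{iZ_T}\rangle_T-\langle e^{iZ_0}\rangle_0\big|\le\frac C{\eta(T)}\int_0^Te^{1.1\gamma\tau}\Big[\eta(t)+\frac{h^4e^{1.1\gamma\tau}}{\eta(T)}\Big]^2dt\le C\eta(T)+\frac{Ch^8e^{3.3\gamma T}}{\eta(T)^3}.$$

The last term is $o(1)$ by Eq. 13.

The initial expectation is Gaussian by a standard determinant argument (compare [16]). Write $Z_0=d\Gamma(A)+\text{const}$. Then $\|A\|\le Ce^{1.1\gamma T}/(n\eta(T))\to0$. Let $\Pi$ project on the Fermi sea, put $\Pi^\perp=1-\Pi$, and let $E=e^{i\nu A}$. We have $\langle e^{i\nu d\Gamma(A)}\rangle_0=\det(\Pi E\Pi)$ on the range of $\Pi$, and

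$$\frac d{d\nu}\ln\det(\Pi E\Pi)=i\,\mathrm{Tr}\,\Pi A+i\,\mathrm{Tr}\big[(\Pi E\Pi)^{-1}\Pi A\Pi^\perp E\Pi\big].$$

The Hilbert–Schmidt bound $\|[A^j,\Pi]\|_2\le j\|A\|^{j-1}\|[A,\Pi]\|_2$ shows that the last term is $-\nu\|\Pi^\perp A\Pi\|_2^2(1+O(\|A\|))$. Now $\|\Pi^\perp A\Pi\|_2^2$ is the variance of $Z_0$, and the mean of $Z_0$ vanishes as $L\to\infty$. By the asymptotic form of Eq. 14,

$$\langle e^{iZ_0}\rangle_0\to\exp\big(-\tfrac12C_*\overline{|\hat g|^2}\big).$$

It remains to remove $\zeta$ from the exponential. We have $m(g)/\eta=d\Gamma(A_1)$ and $Z_T=d\Gamma(A_2)$, where $A_1=\pm g/(2n\eta)$ on the two spins and $A_2=\zeta A_1\zeta$. Let $\Pi'$ project on the support of $\chi$. Duhamel's formula gives

$$\big\|(e^{im(g)/\eta}-e^{iZ_T})\Psi_T\big\|\le\sup_{0\le\nu\le1}\|(A_1-A_2)e^{i\nu A_2}\Pi'\|_{\rm tr}.$$

Each factor $A_2$ changes the momentum by $O(h)$, so $(A_1-A_2)A_2^j\Pi'=0$ for $j\le c/h$, with some $c>0$. Since $\|A_{1,2}\|\le Ch$ and $\|A_2\|_{\rm tr}\le Ch^{-2}$, the rest of the exponential series tends to zero. This proves (ii).

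Finally, we prove the bound on large domains. With $a=\hat g(lq)\zeta(p)$, we have $m(g_l)\Psi_t=\frac12[X_\uparrow(a)-X_\downarrow(a)]\Psi_t$. Both symbols on the right of Eq. 8 contain a gradient of $g_l$:

$$i\Omega a=i\hat g(lq)\,q\cdot\zeta(p)\int_0^1\nabla e(p+\nu hq)\,d\nu,$$

$$\{r_z,a\}=\int\frac{dk}{(2\pi)^3}\,i\hat g(lk)\,k\cdot\int_0^1\nabla_pr_z(q-k,p+\nu hk)\,d\nu .$$

Write $ik\hat g(lk)=g_0(k)\int e^{-ik\cdot x}\nabla g_l(x)\,dx$, where $g_0$ is a fixed cutoff equal to 1 on a ball about the origin containing the support of $\hat g$. The first symbol becomes an integral of translates of fixed symbols against $\nabla g_l(x)$. The second becomes an integral against $\nabla g_l(x)$ of translates of symbols of norm $O((1+|z-x|)^{-4})$, as in Eq. 6.

Since $\|\nabla g_l\|_{L^1}=C/l$, Eqs. 5, 8 and 20 give

$$\|\dot X_\sigma(a)\Psi_t\|\le(C/l)\min(\eta(t),1).$$

By Eq. 12, the initial norm $\|X_\sigma(a)\Psi_0\|$ is at most $Ch^2/l^2$. Integration over time proves (iii). ∎

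In conclusion, Ho's estimate fails for the Hamiltonian of Eq. 1. Its infinite Fermi sea does develop macroscopic spin domains, at the time given in Eq. 4, with the critical slowing down and size dependence anticipated in [3, 4]. The theorem assumes zero temperature, $k_FR\gg1$ and a momentum cutoff, and it does not describe the saturated pattern. It also does not decide the lithium experiment, where the range is short and molecules form [5, 6]. It does show that a gas can be ferromagnetically unstable while large domains remain improbable for times far beyond $\hbar/E_F$.

**References**

1. G.-B. Jo *et al.*, *Science* **325**, 1521 (2009).
2. T.-L. Ho, comment on [1] (2009), as reported in [3].
3. G.-B. Jo *et al.*, response to the comment by Tin-Lun Ho, arXiv preprint (October 2009).
4. M. Babadi, D. Pekker, R. Sensarma, A. Georges, E. Demler, arXiv:0908.3483.
5. D. Pekker *et al.*, *Phys. Rev. Lett.* **106**, 050402 (2011).
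6. C. Sanner *et al.*, *Phys. Rev. Lett.* **108**, 240404 (2012).
7. I. Zintchenko, L. Wang, M. Troyer, arXiv:1308.1961.
8. N. Benedikter, P. T. Nam, M. Porta, B. Schlein, R. Seiringer, arXiv:2103.08224.
9. L. Fresta, M. Porta, B. Schlein, arXiv:2204.07222; arXiv:2409.14841.
10. D. Han-Kwan, T. T. Nguyen, arXiv:1601.03266.
11. J. W. Cahn, *J. Chem. Phys.* **42**, 93 (1965).
12. K. Binder, *Phys. Rev. A* **29**, 341 (1984).
13. A. De Masi, A. Pellegrinotti, E. Presutti, M. E. Vares, *Ann. Probab.* **22**, 334 (1994); A. De Masi, E. Orlandi, E. Presutti, L. Triolo, *Nonlinearity* **9**, 53 (1996).
14. M. Gebert, B. Nachtergaele, J. Reschke, R. Sims, arXiv:1912.12552.
15. F. Golse, T. Paul, *Commun. Math. Phys.* **369**, 1021 (2019).
16. A. Soshnikov, *Ann. Probab.* **30**, 171 (2002).
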